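# Discounted cuts on surfaces by additions and subtractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drange, Fomin, Golovach and Sagunov proved that eight discounted cut problems can be solved in pseudopolynomial time on graphs of bounded genus. Their proof calls the Galluccio–Loebl–Vondrák algorithm, which rests on Pfaffian orientations and nested dissection. We give a short, self-contained proof with a better running time. A single linear recurrence updates a signed generating polynomial when one edge weight changes. This update both builds the polynomial and carries out the discounting, and it uses only additions and subtractions.

## 1. The theorem

Let $G=(V,E)$ be a simple graph with $n\ge 2$ vertices and $m$ edges. It has costs $c:E\to\mathbb Z_{\ge0}$ of total $M\ge1$. It is given with an embedding in the orientable surface of genus $g$, described as usual by the cyclic order of the edges at each vertex. We do not assume that $G$ is connected.

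For $A\subseteq V$, let $\delta A$ be the set of edges with exactly one end in $A$. Given $k\ge0$, the *discounted cost* of $\delta A$ is the cost that remains after removing its $k$ cheapest edges (the *cheap rule*) or its $k$ most expensive edges (the *expensive rule*). It is $0$ if $|\delta A|\le k$.

In the *global* problems, $A$ is feasible if $\emptyset\ne A\ne V$. In the *$s$–$t$* problems, $A$ is feasible if it contains exactly one of two given vertices $s,t$. We ask whether some feasible cut has discounted cost at most $\beta$, or at least $\beta$. These three binary choices give eight problems. Below, $\tilde O$ hides factors $\log^{O(1)}(n+M)$.

### Previous work

The main theorem of Drange, Fomin, Golovach and Sagunov [1, Theorem 2] gives a randomized algorithm with one-sided error for each of the eight problems. Its running time is
$$\tilde O\big((4^g n^{1.5}+mM)\,m^2M\big),$$
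and derandomization costs a further factor $n$. I know of no other proof of this theorem and no better bound covering all eight problems.

Their proof evaluates the generating polynomial of cuts with the algorithm of Galluccio, Loebl and Vondrák [2]. That algorithm uses a reduction to perfect matchings, the expression of their generating function by $4^g$ Pfaffians [3, 4], and generalized nested dissection [5]. The proof in [1] then adds a handle for the terminals and interpolates the polynomial afresh for each of $m+1$ cost thresholds.

Other proofs of the underlying Pfaffian and determinant formulas are known [6–9], some of them short. Substituting one of them would still leave the determinant evaluation, the nested dissection and the interpolation in place.

### What is new

**Theorem.** *For either discount rule and either notion of feasibility, let $\mathcal D$ be the set of discounted costs of all feasible cuts.*

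1. *A randomized algorithm running in time $\tilde O(4^g\,n\,m^2M)$ outputs a subset of $\mathcal D$ that contains each element of $\mathcal D$ with probability at least $1/2$.*
2. *A deterministic algorithm computes $\mathcal D$ in time $\tilde O(4^g\,n^2m^2M)$.*

Comparing the output with $\beta$ solves all eight problems. So this implies [1, Theorem 2], with $n^{1.5}$ replaced by $n$ and the term $mM$ removed.

The proof consists of two short lemmas and a sweep over the edges. It uses no matchings, Pfaffians, determinants, separators, interpolation or fast polynomial multiplication. Besides linear algebra, it needs only Euler's formula for graphs on surfaces and, in the randomized version, Chebyshev's bound on the size of primes.

Several ideas are borrowed. The thresholds and the random prime are taken from [1]. Anticommuting variables are a classical tool for the Ising model [8, 11]. Lemma 1 is an elementary version of the averaging over quadratic forms in [6, 7]. Equation (4) is a form of the known linear relation for the two-point fermionic observable [8, 10]. The new step is to read that relation as a division-free recurrence that *updates* a polynomial we already know. Every identity we use is proved below.

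## 2. A signed sum

We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise, and we put $\operatorname{sgn}0=0$.

### Darts and even sets

Each edge has two orientations, called *darts*. The reverse of the dart $i$ is $\bar i$. The boundary walks of the embedding, which we call *faces*, are closed walks that together use every dart exactly once.

Write the faces one after another, each from an arbitrary starting vertex, and number the darts $1,\dots,2m$ in this order. Each face is then an interval. Let $F(i)$ be the face containing $i$.

A set of darts is *even* if it contains an even number of darts of each face. For $X\subseteq E$, let $\hat X$ be the set of its $2|X|$ darts. Put
$$\mathcal E=\{X\subseteq E:\hat X\text{ is even}\},\qquad \mathcal C=\{\delta A:A\subseteq V\}.$$
These are vector spaces over $\mathbb F_2$, with symmetric difference as addition. A closed walk crosses a cut an even number of times, so $\mathcal C\subseteq\mathcal E$. Moreover,
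$$d:=\dim\mathcal E-\dim\mathcal C\le 2g. \tag{1}$$

To see this, suppose first that $G$ is connected and has $f$ faces. Then $\dim\mathcal C=n-1$. The space $\mathcal E$ is the cycle space of the connected dual graph, so $\dim\mathcal E=m-f+1$. By Euler's formula, $d=2-(n-m+f)$ is twice the genus of a thin neighbourhood of $G$ in the surface. In general, $d$ is additive over components, isolated vertices contribute $0$, and disjoint subsurfaces have total genus at most $g$.

### The polynomial $Z$

To keep track of signs, take the exterior algebra over $\mathbb Z[x,y]$ with one generator $\theta_i$ for each dart. Thus $\theta_i\theta_j=-\theta_j\theta_i$ and $\theta_i^2=0$. This algebra appears only in the proofs.

For a set $S$ of darts, let $\theta_S$ be the product of its generators in increasing order. These products form a basis. Define a linear functional by
$$\langle\theta_S\rangle=[S\text{ is even}].$$
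For an edge $e$ with darts $i<\bar i$, put $\theta_e=\theta_i\theta_{\bar i}$. This element commutes with everything, and $\theta_e^2=0$.

Given edge weights $z_e\in\mathbb Z[x,y]$, write $z_X=\prod_{e\in X}z_e$ and define
$$\Omega=\prod_{e\in E}(1+z_e\theta_e),\qquad 
Z(z)=\langle\Omega\rangle=\sum_{X\in\mathcal E}(-1)^{q(X)}z_X. \tag{2}$$
Here $q(X)\in\mathbb F_2$ is determined by $\prod_{e\in X}\theta_e=(-1)^{q(X)}\theta_{\hat X}$.

The polynomial we actually want is $C(z)=\sum_{X\in\mathcal C}z_X$. For $L\subseteq E$, let $z^L$ denote $z$ with the weights of the edges in $L$ negated.

**Lemma 1 (averaging).** *In time $O(2^dm^3)$ one can find $2^d$ sets $L\subseteq E$ such that, for all weights $z$,*
$$2^d\,C(z)=\sum_L Z(z^L).$$

*Proof.* We first show that $q$ is linear on $\mathcal C$. Let $I(e,e')$ count the pairs $i<j$ in which $i$ is a dart of $e$ and $j$ is a dart of $e'$. Then $I(e,e)=1$. For $e\ne e'$ we have $I(e,e')+I(e',e)=4$, so $I$ is symmetric modulo $2$.

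Counting inversions shows that $q(X)$ is the sum of $I(e,e')$ over unordered pairs of distinct edges of $X$. Expanding this quadratic form gives, modulo $2$,
$$q(X+Y)+q(X)+q(Y)\equiv\sum_{e\in X,\ e'\in Y,\ e\ne e'}I(e,e')=N-|X\cap Y|,$$
where $N$ counts the pairs $(i,j)\in\hat X\times\hat Y$ with $i<j$.

Now let $X=\delta A$ and $Y\in\mathcal C$, and fix $j\in\hat Y$. The faces before $F(j)$ contain an even number of darts of $\hat X$. The darts of $F(j)$ before $j$ form a walk from the starting vertex $r_{F(j)}$ of that face to the tail of $j$. This walk crosses $\delta A$ an odd number of times exactly when one of its ends lies in $A$ and the other does not. Hence
$$N\equiv\sum_{j\in\hat Y}[r_{F(j)}\in A]+\sum_{j\in\hat Y}[\operatorname{tail}(j)\in A].$$
The first sum is even because $\hat Y$ is even. The second equals $\sum_{uv\in Y}([u\in A]+[v\in A])\equiv|X\cap Y|$. So $q$ is linear on $\mathcal C$.

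Consequently, exactly $2^d$ linear functionals $\ell:\mathcal E\to\mathbb F_2$ agree with $q$ on $\mathcal C$. For $X\in\mathcal E\setminus\mathcal C$, half of them have $\ell(X)=1$. Therefore
$$\sum_\ell(-1)^{q(X)+\ell(X)}=2^d\,[X\in\mathcal C]\qquad(X\in\mathcal E).$$
By Gaussian elimination over $\mathbb F_2$, write each $\ell$ as $\ell(X)=|L\cap X|\bmod 2$. Multiplying by $z_X$ and summing over $X\in\mathcal E$ proves the lemma. ∎

## 3. Changing one weight

Call the weights *admissible* if each $z_e$ is $0$, or $\pm y$, or $\pm x^{c(e)}$ with $c(e)>0$. Any integer combination of the products $z_X$ then has degree at most $M$ in $x$ and at most $m$ in $y$. We store such a polynomial as a table of $O(mM)$ coefficients.

**Lemma 2 (update).** *Let $z,z'$ be admissible weights that differ on one edge $e$. Then $Z(z')$ can be computed from $Z(z)$ with $O(m^2M)$ additions and subtractions of coefficients.*

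*Proof.* Let $\partial_i$ be the usual derivative in the exterior algebra. It sends $\theta_S$ to $0$ if $i\notin S$, and otherwise to $(-1)^{|\{j\in S:\,j<i\}|}\theta_{S\setminus\{i\}}$. It satisfies the product rule $\partial_i(\theta_j\omega)=[i=j]\,\omega-\theta_j\partial_i\omega$.

*Step 1: an identity at one face.* For every dart $h$ and every element $\omega$,
$$\langle\theta_h\omega\rangle=\sum_{i\in F(h)}\operatorname{sgn}(i-h)\,\langle\partial_i\omega\rangle. \tag{3}$$

By linearity, take $\omega=\theta_S$. Both sides vanish unless $S$ meets $F(h)$ in an odd number of darts and every other face in an even number. In that case the values $\langle\partial_i\theta_S\rangle$, for $i\in S\cap F(h)$ in increasing order, are $+1,-1,\dots,+1$.

Suppose $\lambda$ of these darts are smaller than $h$ and $\rho$ are larger. The right side of (3) is then $[\rho\text{ odd}]-[\lambda\text{ odd}]$. If $h\in S$, then $\lambda+\rho$ is even and both sides are $0$. If $h\notin S$, then $\lambda+\rho$ is odd and both sides are $(-1)^\lambda$.

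*Step 2: the recurrence.* Let $a$ be the larger dart of $e$, and let $\Omega$ be formed with the weights $z$. For each dart $h$ put
$$U_h=\langle\theta_h\theta_a\Omega\rangle.$$
This is an integer combination of the products $z_X$.

For a dart $i$ of an edge $e'$, put $w_i=\operatorname{sgn}(\bar i-i)\,z_{e'}$. Then $\Omega=(1+w_i\theta_i\theta_{\bar i})\,\Omega'$, where $\Omega'$ does not involve $\theta_i$. Hence $\partial_i\Omega=w_i\theta_{\bar i}\Omega'=w_i\theta_{\bar i}\Omega$, and the product rule gives
$$\partial_i(\theta_a\Omega)=[i=a]\,\Omega+w_i\,\theta_{\bar i}\theta_a\Omega.$$
Taking $\omega=\theta_a\Omega$ in (3), we obtain
$$\boxed{\;U_h=\sum_{i\in F(h)}\operatorname{sgn}(i-h)\,\Big([i=a]\,Z(z)+w_i\,U_{\bar i}\Big).\;} \tag{4}$$

*Step 3: the computation.* Each $w_i$ is zero or a signed nonconstant monomial. So the coefficient of a monomial $\mu$ in $w_iU_{\bar i}$ is either zero or, up to sign, a coefficient of $U_{\bar i}$ at a monomial of smaller total degree.

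Go through the $O(mM)$ monomials $\mu$ in order of total degree. When we reach $\mu$, its coefficient in each of the $2m$ parentheses in (4) is known. Prefix sums along the faces then give its coefficient in all the $U_h$ with $O(m)$ additions and subtractions.

Finally, changing $z_e$ to $z'_e$ multiplies $\Omega$ by $1+(z'_e-z_e)\theta_{\bar a}\theta_a$. Hence
$$Z(z')=Z(z)+(z'_e-z_e)\,U_{\bar a},$$
which takes $O(mM)$ more operations. ∎

## 4. Proof of the theorem

If $g\ge n/2$, try all $2^n\le4^g$ sets $A$. Otherwise Euler's formula gives $m\le3n+6g<6n$, which we assume from now on.

**Feasible cuts.** Under the expensive rule, first delete all edges of cost $0$. This does not change the discounted cost of any cut.

Let $\mathcal F=\{\delta A:A\text{ feasible}\}$ and $P(z)=\sum_{X\in\mathcal F}z_X$. Then
$$P(z)=\begin{cases}
C(z)-1&\text{in the global case, if $G$ is connected},\\[2pt]
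\tfrac12\big(C(z)-C(z^Q)\big)&\text{in the $s$–$t$ case, if there is an $s$–$t$ path $Q$},\\[2pt]
C(z)&\text{otherwise}.
\end{cases} \tag{5}$$
The first line removes the empty cut. The second holds because $A$ separates $s$ from $t$ exactly when $|\delta A\cap Q|$ is odd. In the remaining cases, any infeasible $A$ becomes feasible when complemented within a suitable component, and this leaves $\delta A$ unchanged.

**The sweep.** List the edges as $e_1,\dots,e_m$, by nondecreasing cost under the cheap rule and by nonincreasing cost under the expensive rule. The discount removes the first $\min(k,|X|)$ edges of a cut $X$. Let $\tau_0$ be the number of remaining edges of cost $0$. If there are any, they come first.

For $\tau_0\le\tau\le m$, give $e_1,\dots,e_\tau$ the weight $y$, and give every other edge $e$ the weight $x^{c(e)}$. These weights are admissible. Let $P_\tau$ be the resulting value of $P$. A cut $X\in\mathcal F$ contributes $x^by^j$ to $P_\tau$, where $j=|X\cap\{e_1,\dots,e_\tau\}|$ and $b$ is the cost of the rest of $X$.

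Call $(\tau,j)$ *good* in the following three cases. In each, $b$ is the discounted cost of $X$.

- $j=k$. Exactly the first $k$ edges of $X$ have been removed.
- $j<k$ and $\tau=m$. Here $|X|<k$ and $b=0$.
- $j>k$ and $\tau=\tau_0$. Here the first $j$ edges of $X$ cost $0$, so removing $j$ or $k$ of them leaves the same cost.

As $\tau$ runs from $\tau_0$ to $m$, the value of $j$ for a fixed $X$ grows in steps of $0$ or $1$. It therefore starts above $k$, ends below $k$, or equals $k$ at some point. So every $X\in\mathcal F$ has a good pair, and
$$\mathcal D=\{\,b:\ x^by^j\text{ has a nonzero coefficient in }P_\tau\text{ for some good }(\tau,j)\,\}. \tag{6}$$

**Computing the $P_\tau$.** By (5) and Lemma 1, it suffices to compute $Z$ at the above weights under at most $2^{d+1}$ sign patterns. These patterns do not depend on $\tau$. For each pattern, do the following.

1. Start with all weights $0$, where $Z=1$.
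2. Give the edges, one at a time, their signed weights for $\tau=\tau_0$.
3. For $\tau=\tau_0+1,\dots,m$, change the weight of $e_\tau$ from $\pm x^{c(e_\tau)}$ to $\pm y$, keeping its sign.

This uses Lemma 2 at most $2m$ times per pattern. By (1), we obtain all the polynomials $2^{d+1}P_\tau$ with
$$O(4^gm^3M)=O(4^g\,n\,m^2M)$$
additions and subtractions. The same bound covers the time spent in Lemma 1.

**Size of the numbers.** Perform these operations modulo an odd number $p$, and output the values $b$ in (6) whose coefficient has a nonzero residue. Every output value lies in $\mathcal D$. Since $p$ is odd, a nonzero coefficient of $P_\tau$ is missed only if $p$ divides it. Such a coefficient is an integer between $1$ and $2^n$.

For part 2, take $p=2^n+1$. Nothing is missed, and each operation takes time $\tilde O(n)$.

For part 1, choose $p$ uniformly among the first $2n$ odd primes. These are $O(n\log n)$ by Chebyshev's bound, so a sieve finds them in time $\tilde O(n)$, and each operation takes time $\tilde O(1)$. A positive integer at most $2^n$ has at most $n$ prime divisors. Each element of $\mathcal D$ is therefore found with probability at least $1/2$. ∎

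## 5. Remarks

**A check of the signs.** Take a plane triangle with faces $\{1,2,3\}$ and $\{4,5,6\}$. Its edges have darts $\{1,6\},\{2,5\},\{3,4\}$; give them weights $z_1,z_2,z_3$. Then $Z=1+z_1z_2+z_1z_3+z_2z_3$. For $a=6$, the definition gives
$$(U_1,\dots,U_6)=(z_2+z_3,\ z_3,\ -z_2,\ 1,\ 1,\ 0).$$
The six parentheses in (4) are $0,\ z_2,\ z_3,\ z_2z_3,\ -z_2z_3,\ 1+z_2z_3$, and their signed sums reproduce these values. Also $U_{\bar a}=U_1$ is the coefficient of $z_1$ in $Z$, as the update requires.

**Multigraphs.** The same bounds hold for multigraphs, with $\tilde O$ also hiding powers of $\log m$. Delete the loops. When computing $P_\tau$, merge each parallel class into one edge whose weight is the product of the weights of its members. Lemma 2 still applies, since it uses only the degree bounds and the fact that each weight is zero or a signed nonconstant monomial. The merged graph has $O(n)$ edges when $g<n/2$. So each of the $O(m)$ updates per sign pattern takes $O(nmM)$ operations.
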